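\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C^{\mathrm{fin}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\que}{\mathrm{que}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{The random copolymer:\\ a short proof of the variational characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolthausen, den Hollander and Opoku expressed the free energy and the critical curve of a
random copolymer near a selective interface through a variational problem for stationary
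sequences of words. Their proof rests on two quenched large deviation principles and on several
truncation and approximation arguments. We give a short and self-contained proof that needs none
of these. It compares the variational problem directly with the $L^t$-norms, $0\le t\le 1$, of
the partition sum in which both the number of monomers and the number of excursions are fixed.
The comparison yields:
\begin{itemize}
\item[(1)] The quenched and the annealed variational characterization, under the original
hypotheses.
\item[(2)] A finite-volume expression for the quenched variational formula.
\item[(3)] The second variational formula for the critical curve, with an exponent that is valid
for every excursion length distribution. This is the tail exponent unless the support of the
distribution is sparse, in which case the formula with the tail exponent fails.
\end{itemize}

\noindent
{\it AMS subject classifications.} 60K37, 82B44, 60F10.
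\end{abstract}


\section{Introduction and main results}
\label{S1}

Section~\ref{S1.1} recalls the copolymer model, and Section~\ref{S1.2} the variational formulas
that Bolthausen, den Hollander and Opoku~\cite{BHO} attached to it. The theorems are in
Section~\ref{S1.3}, and Section~\ref{S1.4} compares our proof with earlier work. A general
account of the model can be found in Giacomin~\cite{Gi}.

\subsection{Free energies and critical curves}
\label{S1.1}

The monomer types form a sequence $\omega=(\omega_k)_{k\in\N}$ with law $\P=\nu^{\otimes\N}$, where
\begin{equation}
\label{nucond}
\E\,\omega_1=0,\qquad \E\,\omega_1^2=1,\qquad
M(\lambda)=\log\E\,e^{-\lambda\omega_1}<\infty\quad\forall\,\lambda\in\R.
\end{equation}
The copolymer is a directed path made of independent excursions away from the interface. Under
its law $P$, each excursion draws its length from a distribution $\rho$ on $\N$ and,
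independently, picks its side of the interface with a fair coin. We assume that the support of
$\rho$ is infinite and that
\begin{equation}
\label{rhocond}
\lim_{m\to\infty,\ \rho(m)>0}\frac{\log\rho(m)}{\log m}=-\alpha\quad\text{for some }\alpha\in[1,\infty).
\end{equation}
Let $\Delta_k$ be $1$ when the $k$-th monomer lies below the interface and $0$ otherwise. For
$\beta>0$ and $h\ge0$, put
\begin{equation}
\wZ_n=E\exp\Big[-2\beta\sum_{k=1}^n(\omega_k+h)\Delta_k\Big].
\end{equation}
The \emph{quenched} and the \emph{annealed excess free energy} are
\begin{equation}
g^\que(\beta,h)=\lim_{n\to\infty}\frac1n\log\wZ_n\quad\P\text{-a.s.},\qquad
g^\ann(\beta,h)=\lim_{n\to\infty}\frac1n\log\E\wZ_n.
\end{equation}
Both limits exist and are non-random and non-negative. This is well known (see \cite{BH,Gi}) and
will also come out of the proof. The \emph{critical curves} are
\begin{equation}
h_c^\que(\beta)=\inf\{h\ge0\colon g^\que(\beta,h)=0\},\qquad
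h_c^\ann(\beta)=\inf\{h\ge0\colon g^\ann(\beta,h)=0\}.
\end{equation}

\subsection{Variational formulas}
\label{S1.2}

A \emph{word} is an element $y=(x_1,\dots,x_m)$ of $\cW=\bigcup_{m\in\N}\R^m$. Its length is
$\tau(y)=m$ and its sum is $\sigma(y)=x_1+\dots+x_m$. The reference law of a word and the weight of
a word are
\begin{equation}
q(dy)=\rho(m)\,\nu(dx_1)\cdots\nu(dx_m),\qquad
\phi(y)=\tfrac12\big(1+e^{-2\beta h\tau(y)-2\beta\sigma(y)}\big).
\end{equation}
For a sequence of words $Y=(Y_i)_{i\in\N}$, let $X\in\R^\N$ be the sequence of letters obtained by
glueing them together, and let $T_N=\tau(Y_1)+\dots+\tau(Y_N)$. Write $\theta$ for the left shift
on $\R^\N$ and $D(\cdot\mid\cdot)$ for relative entropy. If $Q$ is a stationary law for $Y$, with
$Q_N$ the law of the first $N$ words, then we put
\begin{equation}
m_Q=E_Q\,T_1,\qquad \Phi(Q)=E_Q\log\phi(Y_1),\qquad
I^\ann(Q)=\lim_{N\to\infty}\frac1N D(Q_N\mid q^{\otimes N}).
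\end{equation}
Let $\cC$ be the set of stationary $Q$ with $m_Q<\infty$ and $I^\ann(Q)<\infty$. Let $\cR$ be the
set of stationary $Q$ under which $\frac1n\sum_{k=0}^{n-1}\delta_{\theta^kX}$ converges weakly to
$\P$ almost surely. For $g\in\R$, the formulas of \cite{BHO} read
\begin{align}
\label{Sque}
S^\que(\beta,h;g)&=\sup_{Q\in\cC\cap\cR}\big[\Phi(Q)-g\,m_Q-I^\ann(Q)\big],\\
\label{Sann}
S^\ann(\beta,h;g)&=\sup_{Q\in\cC}\big[\Phi(Q)-g\,m_Q-I^\ann(Q)\big].
\end{align}

A second quenched formula, for $g=0$, trades the constraint $Q\in\cR$ for a penalty. For
$Q\in\cC$, define a law on $\R^\N$ by
\begin{equation}
\label{Psidef}
\Psi_Q=\frac1{m_Q}\,E_Q\sum_{k=0}^{T_1-1}\delta_{\theta^kX}.
\end{equation}
Let $H(\Psi_Q\mid\P)=\lim_{n\to\infty}\frac1nD(\Psi_{Q,n}\mid\nu^{\otimes n})$, where $\Psi_{Q,n}$
is the law of the first $n$ letters. For $t\in(0,1]$, put
\begin{equation}
\label{St}
S_t(\beta,h)=\sup_{Q\in\cC}\Big[\Phi(Q)-I^\ann(Q)-\big(\tfrac1t-1\big)\,m_Q\,H(\Psi_Q\mid\P)\Big],
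\end{equation}
the last term being absent when $t=1$. The quantity called $S_*^\que(\beta,h)$ in \cite{BHO} is
$S_{1/\alpha}(\beta,h)$.

\subsection{Main results}
\label{S1.3}

The first theorem is the main theorem of \cite{BHO}.

\begin{theorem}
\label{main}
Assume \eqref{nucond} and \eqref{rhocond}, and fix $\beta>0$.

\noindent
{\rm(i)} For every $h>0$, the functions $S^\que(\beta,h;\cdot)$ and $S^\ann(\beta,h;\cdot)$ are
lower semi-continuous, convex and non-increasing, and
\begin{equation}
\label{gvar}
\begin{aligned}
g^\que(\beta,h)&=\inf\{g\in\R\colon S^\que(\beta,h;g)<0\},\\
g^\ann(\beta,h)&=\inf\{g\in\R\colon S^\ann(\beta,h;g)<0\}.
\end{aligned}
\end{equation}
The first function is infinite on $(-\infty,0)$, and finite, continuous and strictly decreasing on
$(0,\infty)$. The second is infinite on $(-\infty,g^\ann(\beta,h))$, and finite, continuous and
strictly decreasing on $[g^\ann(\beta,h),\infty)$.

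\noindent
{\rm(ii)} If $0<h\le h_c^\que(\beta)$, then $g^\que(\beta,h)$ is the only zero of
$S^\que(\beta,h;\cdot)$. If $h=h_c^\ann(\beta)$, then $g^\ann(\beta,h)$ is the only zero of
$S^\ann(\beta,h;\cdot)$.

\noindent
{\rm(iii)} The only zero of $h\mapsto S^\que(\beta,h;0)$ is $h_c^\que(\beta)$, and the only zero of
$h\mapsto S^\ann(\beta,h;0)$ is $h_c^\ann(\beta)$.
\end{theorem}

The second theorem deals with \eqref{St}. Define
\begin{equation}
\label{tstar}
t_*=\inf\Big\{t>0\colon\sum_{m\in\N}\rho(m)^t<\infty\Big\},\qquad
h_t=\frac{M(2\beta t)}{2\beta t}\quad(0<t\le1),\qquad h_0=0.
\end{equation}
Since $M$ is strictly convex with $M(0)=M'(0)=0$, the map $t\mapsto h_t$ is continuous and strictly
increasing on $[0,1]$. By \eqref{rhocond}, $t_*\le1/\alpha$. Equality holds if and only if
$\sum_{m\colon\rho(m)>0}m^{-s}=\infty$ for all $s<1$, for instance when the support of $\rho$
contains an infinite arithmetic progression.

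\begin{theorem}
\label{second}
Assume \eqref{nucond} and \eqref{rhocond}, and fix $\beta>0$.

\noindent
{\rm(i)} $S^\que(\beta,h;0)=S_t(\beta,h)$ for all $h>0$ and $0<t\le t_*$.

\noindent
{\rm(ii)} $S^\que(\beta,h;0)$ is infinite for $0<h<h_{t_*}$ and finite for $h>h_{t_*}$. Moreover,
$h_c^\que(\beta)>h_{t_*}$ when $t_*<1$, and $h_c^\que(\beta)=h_1$ when $t_*=1$.

\noindent
{\rm(iii)} $S_{1/\alpha}(\beta,h)=\infty$ for $0<h<h_{1/\alpha}$. Hence the identity
$S^\que(\beta,h;0)=S_{1/\alpha}(\beta,h)$ holds for all $h>0$ if and only if $t_*=1/\alpha$.
\end{theorem}

\subsection{Discussion}
\label{S1.4}

\step{1}
The proof in \cite{BHO} applies Varadhan's lemma to the quenched large deviation principles (LDP's)
of Birkner~\cite{Bi} and of Birkner, Greven and den Hollander~\cite{BGH}, each of which is a long
paper in itself. Four appendices then deal with the unboundedness of $\Phi$ and with the passage
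from one LDP to the other as $g\downarrow0$. The related formulas in Cheliotis and den
Hollander~\cite{CH}, den Hollander and Opoku~\cite{HO} and Poisat~\cite{Po} rest on the same LDP's.
We are not aware of an earlier proof that avoids them.

\step{2}
Our proof uses only textbook properties of relative entropy, the ergodic theorem and the
Borel--Cantelli lemma. Let $Z_{n,N}$ be the partition sum of $N$ complete excursions with total
length $n$. We show that
\begin{equation}
\label{finvol}
S^\que(\beta,h;g)=\sup_{n,N}\frac1N\big[\E\log Z_{n,N}-gn\big].
\end{equation}
The inequality $\ge$ comes from repeating independent blocks of words. The inequality $\le$ comes
from the entropy inequality. The observation that makes it short is that, for $Q\in\cC\cap\cR$, the
law of the letters is at most $m_Q\P$, so that moment bounds under $\P$ carry over to $Q$ at the
price of a constant. No topology on the space of $Q$'s, no ergodic decomposition and no
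discretization of the letters is needed. The formula for the free energy follows quickly from
\eqref{finvol}. To show that $S^\que(\beta,h;0)$ really passes through zero we add one rare-stretch
estimate.

\step{3}
Several ingredients are borrowed. Repeating blocks and randomizing the origin is the classical
route to the Gibbs variational principle (see Georgii~\cite{Ge}, and Ledrappier and
Walters~\cite{LW} for a version with a prescribed marginal). Blocks that wait for a favorable
stretch of letters occur in \cite{BGH}, \cite{CH} and \cite[Appendix C]{BHO}. The rare-stretch
strategy goes back to Bodineau and Giacomin~\cite{BG}, and was refined by Giacomin and
Toninelli~\cite{GT2} and by Bodineau, Giacomin, Lacoin and Toninelli~\cite{BGLT}. Concentration of
measure was applied to the copolymer in \cite{GT1}. The fractional moment bound \eqref{momup} follows
Toninelli~\cite{To} and \cite[Section 6.1]{BHO}, and the use of $\int\phi^t\,dq$ to locate the
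critical curve follows \cite[Section 6.3]{BHO}. Lemma~\ref{letters}(a) is part of \cite[Lemma 2]{Bi},
and Lemma~\ref{letters}(b) adapts a device of Algoet and Cover~\cite{AC}. All of these are proved
below in the form we need.

\step{4}
When $t_*=1/\alpha$, Theorem~\ref{second} gives the second formula of \cite[Section 3.1]{BHO} and,
for $\alpha>1$, their strict bound $h_c^\que(\beta)>h_c^\ann(\beta/\alpha)$. In the arXiv version of
\cite{BHO} the second formula is stated under \eqref{rhocond} alone. Part (iii) shows that this is
too generous. For example, $\rho(2^j)=C2^{-\alpha j}$, $j\in\N$, satisfies \eqref{rhocond} and has
$t_*=0$: too few jump lengths are available to reach the rare stretches. Theorem~\ref{main} remains
true in such cases. In fact, its proof uses \eqref{rhocond} only through
\begin{equation}
\label{subexp}
\limsup_{m\to\infty}\frac1m\log\rho(m)=0.
\end{equation}

\step{5}
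We do not reprove the LDP's, which say more than is needed here. Nor do we revisit the other
corollaries in \cite{BHO}.

\subsection{Outline}

Section~\ref{S2} collects what we need about relative entropy, and Section~\ref{S3} contains the
estimates on $Z_{n,N}$. Theorem~\ref{main} is proved in Section~\ref{S4} and Theorem~\ref{second} in
Section~\ref{S5}. From now on $\beta>0$ is fixed and, unless stated otherwise, $h\ge0$ is
arbitrary. We abbreviate $S^\que(g)=S^\que(\beta,h;g)$ and $S^\ann(g)=S^\ann(\beta,h;g)$.


\section{Relative entropy: preliminaries}
\label{S2}

The following facts are standard (see \cite[Chapter 15]{Ge} or \cite[Chapters 5--6]{RS}). Relative
entropy is convex, is additive over product measures and obeys the chain rule. Along an increasing
sequence of $\sigma$-algebras it increases to its value on the $\sigma$-algebra they generate. For
stationary $Q$,
\begin{equation}
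\label{superadd}
D(Q_N\mid q^{\otimes N})\le N I^\ann(Q),\qquad N\in\N.
\end{equation}
Finally, if $\mu,\mu'$ are probability measures, $V\ge0$, and the negative part of $\log V$ is
$\mu$-integrable, then the \emph{entropy inequality} holds:
\begin{equation}
\label{entineq}
\int\log V\,d\mu\le D(\mu\mid\mu')+\log\int V\,d\mu'.
\end{equation}

Put $\cN(g)=\sum_m\rho(m)e^{-gm}$ and $a=M(2\beta)-2\beta h=2\beta(h_1-h)$. Taking
$V=e^{-g\tau}\phi$ in \eqref{entineq}, we get
\begin{equation}
\label{annup}
\Phi(Q)-g\,m_Q-I^\ann(Q)\le\log\int e^{-g\tau}\phi\,dq
=\log\big[\tfrac12\cN(g)+\tfrac12\cN(g-a)\big],\qquad Q\in\cC.
\end{equation}
The right-hand side is finite for large $g$, and $\phi\ge\frac12$. Hence $\Phi$ is finite on $\cC$.

The next lemma transfers estimates from $\P$ to $Q$. Theorem~\ref{main} needs only part (a).

\begin{lemma}
\label{letters}
Let $Q\in\cC$, and let $f\ge0$ be a measurable function of the first $n$ letters.

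\noindent
{\rm(a)} If $Q\in\cR$, then $\Psi_Q=\P$ and $E_Qf(X)\le m_Q\,\E f$.

\noindent
{\rm(b)} If $H=H(\Psi_Q\mid\P)<\infty$, then there are functions $(\ell_n)_{n\in\N}$ on $\R^\N$, not
depending on $f$, such that
\begin{equation}
\label{ell}
E_Q\big[f(X)\,e^{-\ell_n(X)}\big]\le m_Q\,\E f,\qquad E_Q\,\ell_{T_N}(X)=Nm_QH\quad\forall\,N\in\N.
\end{equation}
For $Q\in\cR$ we have $H=0$ and can take $\ell_n=0$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_Q$. For bounded $F$, the sum in \eqref{Psidef} telescopes and gives
$m_Q\int(F\circ\theta-F)\,d\Psi=E_Q[F(\theta^{T_1}X)-F(X)]=0$. So $\Psi$ is stationary. Keeping only
the term $k=0$ in \eqref{Psidef}, we see that
\begin{equation}
\label{dom}
Q(X\in\cdot\,)\le m_Q\Psi.
\end{equation}

(a) The set of sequences $x$ with $\frac1n\sum_{k<n}\delta_{\theta^kx}\to\P$ is shift-invariant, and
so it has $\Psi$-measure $1$. For bounded continuous $F$, dominated convergence gives
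$\int F\,d\Psi=\int\frac1n\sum_{k<n}F\circ\theta^k\,d\Psi\to\E F$. Hence $\Psi=\P$, and \eqref{dom}
gives the bound.

(b) Let $\nu\otimes\Psi$ be the law of a $\Psi$-sequence preceded by an independent $\nu$-letter,
and let $\Psi_n=\Psi_{Q,n}$. By the chain rule and stationarity,
\[
D(\Psi_{n+1}\mid\nu^{\otimes(n+1)})=D(\Psi_n\mid\nu^{\otimes n})+D(\Psi_{n+1}\mid\nu\otimes\Psi_n).
\]
The last term increases to $D(\Psi\mid\nu\otimes\Psi)$, which therefore equals $H$. Thus
$\Psi=e^{\ell}\,(\nu\otimes\Psi)$ for some $\ell\in L^1(\Psi)$ with $\int\ell\,d\Psi=H$. Iteration
gives $\Psi=e^{\ell_n}(\nu^{\otimes n}\otimes\Psi)$ with $\ell_n=\sum_{k<n}\ell\circ\theta^k$. Hence
$\int fe^{-\ell_n}\,d\Psi\le\E f$, and \eqref{dom} yields the first claim. For the second, split the
sum $\ell_{T_N}(X)$ according to the $N$ words. By \eqref{Psidef} and the stationarity of $Q$, each
piece is integrable with mean $m_QH$.
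\end{proof}


\section{Finite-volume estimates}
\label{S3}

For $n,N\in\N$, write $\omega_{(j,k]}=(\omega_{j+1},\dots,\omega_k)$ and define
\begin{equation}
\label{Zdef}
Z_{n,N}(\omega)=\sum_{0=k_0<k_1<\dots<k_N=n}\ \prod_{i=1}^N\rho(k_i-k_{i-1})\,\phi\big(\omega_{(k_{i-1},k_i]}\big).
\end{equation}
Call $(n,N)$ \emph{admissible} when $\rho^{*N}(n)>0$, where $\rho^{*N}$ is the $N$-fold convolution.
For other pairs $Z_{n,N}=0$, and suprema over $n,N$ run over admissible pairs only. Directly from
\eqref{Zdef},
\begin{gather}
\label{Zbds}
2^{-N}\rho^{*N}(n)\le Z_{n,N}\le e^{2\beta\sum_{k\le n}|\omega_k|},\\
\label{Zsuper}
Z_{n+n',N+N'}(\omega)\ge Z_{n,N}(\omega)\,Z_{n',N'}(\theta^n\omega).
\end{gather}
Moreover, if $K\in\cW$ denotes the word obtained by glueing $y_1,\dots,y_N$, then for $f\ge0$ on $\cW$,
\begin{equation}
\label{glue}
\int f(K)\prod_{i=1}^N\phi(y_i)\,q^{\otimes N}(dy)=\sum_{n\in\N}\E\big[f(\omega_{(0,n]})\,Z_{n,N}\big].
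\end{equation}
Put $\|Z\|_t=(\E Z^t)^{1/t}$ for $t\in(0,1]$ and $\|Z\|_0=\exp\E\log Z$. The objects to which we
compare the variational formulas are
\begin{equation}
\label{Lambda}
\Lambda_t(g)=\sup_{n,N}\frac1N\big[\log\|Z_{n,N}\|_t-gn\big]\in(-\infty,\infty],\qquad t\in[0,1],\ g\in\R.
\end{equation}

\subsection{From partition sums to word sequences and back}

\begin{lemma}
\label{blocks}
Let $N\in\N$, and let $\xi$ be a bounded stopping time for $\omega$ such that $(\xi,N)$ is always
admissible. Then
\[
S^\que(g)\ge\frac1N\,\E\big[\log Z_{\xi,N}-g\xi\big],\qquad g\in\R.
\]
In particular, $S^\que(g)\ge\Lambda_0(g)$.
\end{lemma}

\begin{proof}
Draw $\omega_{(0,\xi]}$ and cut it into $N$ words, choosing the cut points with probabilities
proportional to the terms of $Z_{\xi,N}$. Call the result a \emph{block}, and let $\mu$ be its law.
Because $\xi$ is a stopping time, the density of $\mu$ with respect to $q^{\otimes N}$ is
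$\prod_i\phi(y_i)/Z_{\tau(K),N}(K)$ on the set where $\xi$ stops at the end of $K$, and $0$
elsewhere. Hence
\begin{equation}
\label{blockent}
D(\mu\mid q^{\otimes N})=\int\sum_{i=1}^N\log\phi(y_i)\,\mu(dy)-\E\log Z_{\xi,N}.
\end{equation}
Both terms on the right are finite, since $\xi$ is bounded, \eqref{Zbds} holds, and
$-\log2\le\log\phi(x_1,\dots,x_m)\le2\beta\sum_k|x_k|$.

Line up independent blocks and delete the first $j$ words, with $j$ independent and uniform on
$\{0,\dots,N-1\}$. The law $Q$ of the resulting sequence is stationary, $Nm_Q=\E\xi$, and $N\Phi(Q)$
is the integral in \eqref{blockent}. Before the deletion the letters have law $\P$, again because
$\xi$ is a stopping time. So $Q\in\cR$ by the ergodic theorem. For each value of $j$, the first $kN$
remaining words lie within the first $k+1$ blocks. By convexity,
$D(Q_{kN}\mid q^{\otimes kN})\le(k+1)D(\mu\mid q^{\otimes N})$, and hence
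$NI^\ann(Q)\le D(\mu\mid q^{\otimes N})$. Thus $Q\in\cC\cap\cR$, and inserting $Q$ into \eqref{Sque}
proves the claim.
\end{proof}

\begin{lemma}
\label{upper}
For $t\in(0,1)$, $g\in\R$ and $Q\in\cC$,
\[
\Phi(Q)-g\,m_Q-I^\ann(Q)-\big(\tfrac1t-1\big)\,m_Q\,H(\Psi_Q\mid\P)\le\Lambda_t(g).
\]
In particular, $S^\que(g)\le\Lambda_t(g)$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda=\Lambda_t(g)$ and $H=H(\Psi_Q\mid\P)$ are finite. Fix $N$ and put
\[
W_n=e^{-gn-N\Lambda}Z_{n,N},\qquad w_n=\frac1{n(n+1)},\qquad r_N=2\log(1+Nm_Q).
\]
By \eqref{Lambda}, $\sum_nw_n\E W_n^t\le1$. By Jensen's inequality, $E_Q\log(1/w_{T_N})\le r_N$.
Under $Q$, all functions of the letters are evaluated at $X$. Note that $W_{T_N}>0$ $Q$-a.s.,
because $Q_N\ll q^{\otimes N}$.

\step{1}
Lemma~\ref{letters} gives
\[
E_Q\big[w_{T_N}W_{T_N}^t\,e^{-\ell_{T_N}}\big]\le\sum_{n\in\N}w_n\,E_Q\big[W_n^t\,e^{-\ell_n}\big]\le m_Q.
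\]
Hence the positive part of $\log W_{T_N}$ is $Q$-integrable, and Jensen's inequality yields
\begin{equation}
\label{up1}
t\,E_Q\log W_{T_N}\le Nm_QH+r_N+\log m_Q.
\end{equation}

\step{2}
Consider the following function of the first $N$ words:
\[
V=w_{T_N}\,W_{T_N}^t\,\frac{\prod_{i=1}^N\phi(Y_i)}{Z_{T_N,N}}
=w_{T_N}\,W_{T_N}^{t-1}\,e^{-gT_N-N\Lambda}\prod_{i=1}^N\phi(Y_i).
\]
By the first expression and \eqref{glue}, $\int V\,dq^{\otimes N}=\sum_nw_n\E W_n^t\le1$. So
\eqref{superadd} and \eqref{entineq} give $E_Q\log V\le NI^\ann(Q)$. By the second expression, this
implies
\[
N\big[\Phi(Q)-g\,m_Q-I^\ann(Q)-\Lambda\big]\le r_N+(1-t)\,E_Q\log W_{T_N}.
\]
Substitute \eqref{up1}, divide by $N$ and let $N\to\infty$. The last claim follows because $H=0$
for $Q\in\cR$.
\end{proof}

\subsection{Moment bounds}

Put $\varepsilon(t)=[M(2\beta t)+M(-2\beta t)]/t$. Since $M(0)=M'(0)=0$, we have
$\varepsilon(t)\to0$ as $t\downarrow0$.

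\begin{lemma}
\label{conc}
For $t\in(0,1]$ and admissible $(n,N)$,
$\log\|Z_{n,N}\|_t\le\E\log Z_{n,N}+n\varepsilon(t)$. Consequently,
$\Lambda_t(g+\varepsilon(t))\le\Lambda_0(g)$.
\end{lemma}

\begin{proof}
The function $\log Z_{n,N}$ is $2\beta$-Lipschitz in each letter, and hence so is
$F_k=\E[\log Z_{n,N}\mid\omega_{(0,k]}]$. Let $F_k'$ be $F_k$ with $\omega_k$ replaced by an
independent copy $\omega_k'$. Given $\omega_{(0,k-1]}$, the variables $F_k$ and $F_k'$ are i.i.d.\
with mean $F_{k-1}$. By Jensen's inequality and symmetry,
\[
\E\big[e^{t(F_k-F_{k-1})}\mid\omega_{(0,k-1]}\big]
\le\E\big[\cosh(t(F_k-F_k'))\mid\omega_{(0,k-1]}\big]
\le\E\cosh\big(2\beta t(\omega_k-\omega_k')\big)=e^{t\varepsilon(t)}.
\]
Apply this for $k=n,\dots,1$ to get $\E e^{t(F_n-F_0)}\le e^{nt\varepsilon(t)}$.
\end{proof}

\begin{lemma}
\label{moments}
For $t\in(0,1]$,
\begin{align}
\label{momup}
\Lambda_t(g)&\le\frac1t\log\Big(2\sum_{m\in\N}\rho(m)^te^{-gtm}\Big)\qquad\text{when }h\ge h_t,\\
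\label{momlow}
\Lambda_t(0)&\ge\frac1t\log\int\phi^t\,dq.
\end{align}
\end{lemma}

\begin{proof}
Since $(u+v)^t\le u^t+v^t$ for $u,v\ge0$,
\begin{equation}
\label{phimom}
\E\,\phi(\omega_{(0,m]})^t\le1+e^{2\beta tm(h_t-h)},
\end{equation}
which is at most $2$ when $h\ge h_t$. Applying the same inequality to the sum in \eqref{Zdef}, we get
$e^{-gtn}\E Z_{n,N}^t\le(2\sum_m\rho(m)^te^{-gtm})^N$. This is \eqref{momup}.

The weights $\prod_i\rho(k_i-k_{i-1})$ in \eqref{Zdef} add up to at most $1$. So, by Jensen's
inequality, $Z_{n,N}^t$ is at least the same sum with $\phi$ replaced by $\phi^t$. Hence, for
$L\in\N$,
\[
NL\,e^{tN\Lambda_t(0)}\ge\sum_{n\le NL}\E Z_{n,N}^t\ge\Big(\int_{\{\tau\le L\}}\phi^t\,dq\Big)^N.
\]
Take $N$-th roots, let $N\to\infty$ and then $L\to\infty$, to obtain \eqref{momlow}.
\end{proof}

\subsection{Rare stretches}

At $g=0$ long excursions are cheap, and the copolymer can use them to reach the atypical disorder
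that dominates the moment of order $t$.

\begin{lemma}
\label{rare}
If $0<t\le t_*$, then $\Lambda_t(0)\le S^\que(0)$.
\end{lemma}

\begin{proof}
Fix an admissible pair $(n,N)$, and put $Z=Z_{n,N}$ and $\psi=\log\E Z^t$. We have to show that
$NS^\que(0)\ge\psi/t$. Since $\psi$ is continuous in $t$, we may assume that $t<t_*$. Fix
$\delta>0$ and put
\[
u=\E\big[Z^te^{-\psi}\log Z\big],\qquad J=tu-\psi,\qquad c=J/t+2\delta.
\]
Here $J$ is the relative entropy of the tilted law $Z^te^{-\psi}\,\P$ with respect to $\P$, and so
$c>0$.

\step{1}
\emph{The probability of a good stretch.} Let $U_k=\sum_{j<k}\log Z(\theta^{jn}\omega)$. By
\eqref{Zsuper}, $\log Z_{kn,kN}\ge U_k$. Under the tilted law $e^{tU_k-k\psi}\,\P$ the $k$ summands
are i.i.d.\ with mean $u$. So, for large $k$, the event $\{|U_k-ku|\le k\delta\}$ has tilted
probability at least $\frac12$. On this event the density is at most $e^{k(J+t\delta)}$. Therefore
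\begin{equation}
\label{good}
\P\big(\log Z_{kn,kN}\ge k(u-\delta)\big)\ge\tfrac12e^{-k(J+t\delta)}\qquad\text{for large }k.
\end{equation}

\step{2}
\emph{The number of available jumps.} The finite set $A_k=\{m\colon\rho(m)\ge e^{-ck}\}$ satisfies
$|A_k|\ge e^{tck}$ for infinitely many $k$. Indeed, otherwise we would have, for $t<t'<t_*$,
\[
\sum_{m\in\N}\rho(m)^{t'}\le\sum_{k\in\N}|A_k|\,e^{-t'c(k-1)}<\infty,
\]
contrary to \eqref{tstar}. From now on $k$ runs through these values. Some residue class modulo
$kn$ contains elements $m_1<\dots<m_R$ of $A_k$ with $R\ge e^{tck}/(kn)$. The intervals
$(m_j,m_j+kn]$ are disjoint. Call $j$ \emph{good} when
$\log Z_{kn,kN}(\theta^{m_j}\omega)\ge k(u-\delta)$. By independence, \eqref{good} and the identity
$tc=J+2t\delta$, the probability $\eta_k$ that no $j$ is good satisfies
\[
\eta_k\le\exp\big[-e^{t\delta k}/(2kn)\big]\to0.
\]

\step{3}
\emph{The strategy.} Let $j_*$ be the first good index, with $j_*=R$ if there is none. Then
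$\xi=m_{j_*}+kn$ is a bounded stopping time. Jumping to $m_{j_*}$ in one excursion, we get from
\eqref{Zsuper} that
\[
Z_{\xi,kN+1}(\omega)\ge\tfrac12e^{-ck}\,Z_{kn,kN}(\theta^{m_{j_*}}\omega).
\]
By \eqref{Zbds} and \eqref{Zsuper}, the last factor is always at least $e^{kb}$, where
$b=\log(2^{-N}\rho^{*N}(n))$. Lemma~\ref{blocks} now gives
\[
(kN+1)\,S^\que(0)\ge-\log2-ck+(1-\eta_k)\,k(u-\delta)+\eta_k\,kb.
\]
Divide by $k$ and let $k\to\infty$, to find $NS^\que(0)\ge u-\delta-c=\psi/t-3\delta$. Finally, let
$\delta\downarrow0$.
\end{proof}


\section{Proof of Theorem~\ref{main}}
\label{S4}

Both $S^\que$ and $S^\ann$ are suprema of affine functions of $g$ with slopes $-m_Q\le-1$. Hence
both are lower semi-continuous and convex, and both satisfy
\begin{equation}
\label{slope}
S(g+\delta)\le S(g)-\delta,\qquad g\in\R,\ \delta>0.
\end{equation}
In particular, they are strictly decreasing where finite, and each has at most one zero.

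\subsection{Annealed free energy and critical curve}
\label{S4.1}

Equality holds in \eqref{annup} after we take the supremum over $Q$. Indeed, let $V=e^{-g\tau}\phi$,
and let $\mu$ be the probability measure proportional to $1_{\{\tau\le L\}}V\,q$, with $L$ large.
Then $Q=\mu^{\otimes\N}$ lies in $\cC$ and gives the value $\log\int_{\{\tau\le L\}}V\,dq$ in
\eqref{Sann}. Letting $L\to\infty$, we obtain
\begin{equation}
\label{Sannid}
S^\ann(g)=\log\big[\tfrac12\cN(g)+\tfrac12\cN(g-a)\big].
\end{equation}
Next, $\E\wZ_n=E\exp[a\sum_{k\le n}\Delta_k]$. Forcing all excursions to have length $m$ and to lie
on the better side, we see that
\[
\big(\tfrac12\rho(m)\big)^{\lceil n/m\rceil}\,e^{n(0\vee a)}\le\E\wZ_n\le e^{n(0\vee a)}.
\]
By \eqref{subexp} it follows that $g^\ann(\beta,h)=0\vee a$, and so $h_c^\ann(\beta)=h_1$.

The function $\cN$ is infinite on $(-\infty,0)$, by \eqref{subexp}. It is continuous and strictly
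decreasing on $[0,\infty)$, with $\cN(0)=1$. Hence \eqref{Sannid} is infinite for $g<0\vee a$, and
finite and continuous for $g\ge0\vee a$. At $g=0\vee a$ it is non-positive, and it vanishes there if
and only if $a=0$. This proves all the annealed statements. It also shows that
\begin{equation}
\label{annsign}
S^\ann(\beta,h_1;0)=0,\qquad S^\ann(\beta,h;0)<0\quad\text{for }h>h_1.
\end{equation}

\subsection{Quenched free energy}
\label{S4.2}

We prove part (i), and part (ii) for $h<h_c^\que(\beta)$, in three steps.

\step{1}
\emph{The finite-volume formula.} For $Q\in\cC\cap\cR$ and $t\in(0,1)$, Lemmas~\ref{upper} and
\ref{conc} give
\[
\Phi(Q)-\big(g+\varepsilon(t)\big)m_Q-I^\ann(Q)\le\Lambda_t\big(g+\varepsilon(t)\big)\le\Lambda_0(g).
\]
Letting $t\downarrow0$, we get $S^\que(g)\le\Lambda_0(g)$. Lemma~\ref{blocks} gives the reverse
inequality, and so \eqref{finvol} holds. Consequently,
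\begin{equation}
\label{sign}
S^\que(g)\le0\quad\Longleftrightarrow\quad g\ge\gamma:=\sup_{n,N}\frac1n\,\E\log Z_{n,N}.
\end{equation}
By \eqref{Zbds}, $\gamma<\infty$. Since $Z_{m,1}\ge\frac12\rho(m)$, it follows from \eqref{subexp}
that $\gamma\ge0$, and that $S^\que(g)=\infty$ for $g<0$.

\step{2}
\emph{Identification of $\gamma$.} Put $\bar\rho(j)=\sum_{m>j}\rho(m)>0$. Splitting the path at its
last return to the interface, we have
\[
\wZ_L=\sum_{0\le N\le n\le L}Z_{n,N}\,\bar\rho(L-n)\,\phi(\omega_{(n,L]}),
\]
with $Z_{0,0}=1$, $Z_{n,0}=0$ for $n\ge1$, and $\phi=1$ on the empty word. For admissible $(n,N)$,
this and \eqref{Zsuper} give
$\wZ_L\ge\frac12\bar\rho(n)\prod_{j<\lfloor L/n\rfloor}Z_{n,N}(\theta^{jn}\omega)$. By the strong law
of large numbers, $\liminf_L\frac1L\log\wZ_L\ge\gamma$ a.s.

Conversely, let $t\in(0,1)$. Lemma~\ref{conc} gives $\E Z_{n,N}^t\le e^{tn(\gamma+\varepsilon(t))}$.
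Since $M\ge0$, \eqref{phimom} gives $\E\phi(\omega_{(n,L]})^t\le2e^{t(L-n)\varepsilon(t)}$. These two
variables are independent, and so
\[
\E\wZ_L^{\,t}\le2(L+1)^2\,e^{tL(\gamma+\varepsilon(t))}.
\]
By Markov's inequality and the Borel--Cantelli lemma,
$\limsup_L\frac1L\log\wZ_L\le\gamma+\varepsilon(t)$ a.s. Letting $t\downarrow0$, we conclude that
$g^\que(\beta,h)$ exists and equals $\gamma$. Now \eqref{gvar} follows from \eqref{sign} and
\eqref{slope}.

\step{3}
\emph{Finiteness.} Let $h>0$, and pick $t\in(0,1)$ with $h_t\le h$. By Lemma~\ref{upper} and
\eqref{momup}, $S^\que(g)<\infty$ for all $g>0$. Being convex, $S^\que$ is then continuous on
$(0,\infty)$. This completes part (i). If $0<h<h_c^\que(\beta)$, then $\gamma>0$, and \eqref{sign}
together with continuity at $\gamma$ gives $S^\que(\gamma)=0$. \qed

\subsection{Quenched critical curve}
\label{S4.3}

It remains to prove part (iii), and part (ii) for $h=h_c^\que(\beta)$. Put $s(h)=S^\que(\beta,h;0)$
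for $h\ge0$. Each $\E\log Z_{n,N}$ is convex and Lipschitz in $h$. So, by \eqref{finvol}, $s$ is
convex and lower semi-continuous. By \eqref{sign} and \eqref{annsign},
\begin{equation}
\label{sprop}
g^\que(\beta,h)=0\iff s(h)\le0,\qquad s(h_1)\le0,\qquad s(h)<0\quad\text{for }h>h_1.
\end{equation}

\step{1}
\emph{We show that $s(h_{t_*})\ge0$, with strict inequality when $t_*<1$.} Suppose first that
$t=t_*>0$. By concavity, $\phi^t\ge\frac12(1+e^{-2\beta t(h\tau+\sigma)})$. So Lemma~\ref{rare} and
\eqref{momlow} give
\begin{equation}
\label{slow}
s(h)\ge\frac1t\log\int\phi^t\,dq\ge\frac1t\log\Big[\tfrac12+\tfrac12\cN\big(2\beta t(h-h_t)\big)\Big].
\end{equation}
At $h=h_t$ the right-hand side is $0$. If $t<1$, then the second inequality is strict there, by
strict concavity and because $q(h\tau+\sigma\ne0)>0$.

Suppose next that $t_*=0$, so that $h_{t_*}=0$. For $h=0$ we have
$\log\phi=\log\cosh(\beta\sigma)-\beta\sigma$. Let $q_L=q(\,\cdot\mid\tau\le L)$. Then
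$q_L^{\otimes\N}\in\cC\cap\cR$ and $\int\sigma\,dq_L=0$, and hence
\[
s(0)\ge\int_{\{\tau\le L\}}\log\cosh(\beta\sigma)\,dq+\log q(\tau\le L).
\]
This is positive for large $L$.

\step{2}
\emph{We show that $s$ has a zero $\hat h>0$.} If $t_*=1$, then $\hat h=h_1$ will do, by Step 1 and
\eqref{sprop}. Let $t_*<1$. For every $h>h_{t_*}$ there is a $t\in(t_*,1)$ with $h_t\le h$, and then
$s(h)<\infty$ by Lemma~\ref{upper} and \eqref{momup}. Thus $s$ is finite and convex, hence continuous,
on $(h_{t_*},\infty)$. It is positive just to the right of $h_{t_*}$, by Step 1 and lower
semi-continuity, and it is negative for $h>h_1$. So it has a zero $\hat h>h_{t_*}$.

\step{3}
A convex function that vanishes at $\hat h$ and is negative for all large $h$ is positive to the
left of $\hat h$ and negative to the right of $\hat h$. So $\hat h$ is the only zero of $s$, and
$\hat h=h_c^\que(\beta)$ by \eqref{sprop}. This is part (iii). At $h=\hat h$ we have
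$g^\que(\beta,h)=0$ and $S^\que(\beta,h;0)=0$, which is the remaining case of part (ii). \qed


\section{Proof of Theorem~\ref{second}}
\label{S5}

(i) Let $0<t\le t_*$. By Lemmas~\ref{letters}(a), \ref{upper} and \ref{rare}, in this order,
\[
S^\que(0)\le S_t(\beta,h)\le\Lambda_t(0)\le S^\que(0).
\]
For $t=1$ the middle inequality follows instead from \eqref{annup} and \eqref{momlow}.

\medskip\noindent
(ii) For $h<h_{t_*}$ the right-hand side of \eqref{slow} is infinite. The other claims are contained
in \eqref{sprop} and in Steps 2--3 of Section~\ref{S4.3}.

\medskip\noindent
(iii) We use the test measures of \cite[Section 6.2]{BHO}. Put $t=1/\alpha$ and
$\nu_t(dx)=e^{-2\beta tx-M(2\beta t)}\nu(dx)$. Let $v$ be the mean of $\nu_t$, and let
$d=D(\nu_t\mid\nu)=-2\beta tv-M(2\beta t)$. For $L$ in the support of $\rho$, let $Q$ be the law of
i.i.d.\ words of length $L$ with i.i.d.\ letters drawn from $\nu_t$. Then
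\[
m_Q=L,\qquad H(\Psi_Q\mid\P)=d,\qquad I^\ann(Q)=Ld-\log\rho(L),\qquad
\Phi(Q)\ge-\log2-2\beta L(h+v).
\]
Inserting this into \eqref{St}, we get
\[
S_t(\beta,h)\ge\log\big(\tfrac12\rho(L)\big)-L\big[2\beta(h+v)+d/t\big]
=\log\big(\tfrac12\rho(L)\big)+2\beta L(h_t-h).
\]
For $h<h_t$ this tends to infinity with $L$, by \eqref{rhocond}. If $t_*<1/\alpha$, then part (ii)
shows that $S^\que(\beta,h;0)<\infty=S_{1/\alpha}(\beta,h)$ for $h_{t_*}<h<h_{1/\alpha}$. If
$t_*=1/\alpha$, then the two quantities agree by part (i). \qed


\end{document}
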